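\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Tree-independence number of graphs excluding\\ an induced star: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $S$ be a forest with at most three leaves in each component, and let $T$ be the line graph of such a forest.
In 2024, Dallard, Krnc, Kwon, Milani\v{c}, Munaro, \v{S}torgel, and Wiederrecht proved that graphs with no induced $K_{1,d}$, $S$, or $T$ have bounded tree-independence number.
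We give a self-contained proof consisting of one lemma on induced paths, one induction, and a brief reduction to connected $S$ and $T$.
The star is used only in the last step: we show that every $\{S,T\}$-free graph has a tree decomposition in which each bag is dominated by at most $|V(S)|+|V(T)|$ vertices.
For $d\ge 2$, this bounds the tree-independence number by $(d-1)(|V(S)|+|V(T)|)$, which in the worst case is optimal up to a constant factor.

\medskip
\noindent{\bf Keywords:} tree-independence number, tree decomposition, induced star, subdivided claw, Gy\'arf\'as path

\medskip
\noindent{\bf MSC Classes (2020):} 05C75, 05C69, 05C85
\end{abstract}

\section{Introduction}

\subsection{Background}

The tree-independence number $\tin(G)$, due to Yolov~\cite{Yolov} and, independently, to Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}, is the variant of treewidth in which a bag is measured by its independence number.
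It can be small on dense graphs, and a bound on it suffices to solve \textsc{Maximum Weight Independent Set} in polynomial time.

Write $\mathcal S$ for the class of forests with at most three leaves in each component, and $L(\mathcal S)$ for the class of their line graphs.
Together with complete and complete bipartite graphs, these are the obstructions in Lozin and Razgon's characterization of bounded treewidth for classes with finitely many forbidden induced subgraphs~\cite{LR}.
This paper concerns the following counterpart for the tree-independence number.

\begin{theorem}[Dallard et al.~{\cite[Theorem 1.4]{DKKMMSW}}]\label{thm:main}
Let $d\ge 1$ be an integer, $S\in\mathcal S$, and $T\in L(\mathcal S)$.
There is a constant $c$ such that $\tin(G)\le c$ for every $\{K_{1,d},S,T\}$-free graph $G$.
\end{theorem}

We know of three kinds of proof.
\begin{itemize}
\item The original proof~\cite{DKKMMSW} first treats $\{K_{1,d},P_s\}$-free graphs.
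It then destroys all long induced cycles by deleting the neighborhood of a path, builds a path decomposition around a longest induced path in what remains, and attaches the leftover components to it.
This takes eight further lemmas and a case analysis.

\item The theorem follows from more general results with longer proofs.
Hajebi and Spirkl~\cite{HS} replaced $K_{1,d}$ by $K_{d,d}$, using Ramsey theory.
Hickingbotham and Joret~\cite{HJ} treated $K_{1,d}$-free graphs excluding an arbitrary forest as an induced minor, using brambles and Korhonen's induced grid theorem.

\item One can find balanced separators dominated by few vertices and then convert them into a tree decomposition.
Such separators were obtained by Chudnovsky, Codsi, Lokshtanov, Milani\v{c}, and Sivashankar~\cite{CCLMS}, by means of extended strip decompositions, for graphs excluding a subdivided claw and the line graphs of all subdivisions of a wall.
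They also exist when a long theta~\cite{CMPRR} or one of certain subcubic trees~\cite[Theorem 6.1]{CMPR} is excluded as an induced minor.
To apply the last two results, one must also pass from induced subgraphs to induced minors.
\end{itemize}

\subsection{Our focus}

We look for a direct proof that relies on no earlier result.
The method goes back to the path argument of Gy\'arf\'as~\cite{Gyarfas}.
Kosowski, Li, Nisse, and Suchan~\cite{KLNS} and Seymour~\cite{Seymour} showed that a graph without long induced cycles has a tree decomposition whose bags are dominated by short paths.
Such a decomposition is obtained by growing an induced path into the part of the graph not yet decomposed; the last few vertices of the path dominate the current bag.

Our observation is that the same construction works for $\{S,T\}$-free graphs, with $S$ and $T$ connected, if one keeps the \emph{first} few vertices of the path as well as the last few.
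A vertex of the bag that sees only the middle of the path closes a long induced cycle, and the beginning of the path is a tail attached to this cycle.
A long cycle with a long tail contains $S$ or $T$.

Several related ideas should be credited.
Finding $S$ or $T$ where a path meets a long cycle is the idea of~\cite[Lemma 4.3]{DKKMMSW}, whose proof uses the excluded star.
Our reduction to connected $S$ and $T$ follows~\cite[Corollary 4.10]{DKKMMSW}.
Masjoody and Stacho~\cite{MS} bounded the cop number of $\{S,T\}$-free graphs by moving a train of cops along an induced path.
Keeping only a few vertices of a Gy\'arf\'as path is also how Chudnovsky, Gollin, Krnc, and Milani\v{c}~\cite[Theorem A.1]{CGKM} find separators in fan-induced-minor-free graphs.

\subsection{Our results}

A set of vertices of a graph $G$ is \emph{$k$-dominated} if it is contained in the union of the closed neighborhoods of at most $k$ vertices of $G$.
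We prove the following statement, in which no star is excluded.

\begin{restatable}{theorem}{restateDom}\label{thm:dom}
Let $S\in\mathcal S$ and $T\in L(\mathcal S)$.
Every $\{S,T\}$-free graph has a tree decomposition whose bags are $(|V(S)|+|V(T)|)$-dominated.
\end{restatable}

Theorem~\ref{thm:main} follows at once, with an explicit bound.
(For $d=1$ the graphs are edgeless, and one can take $c=1$.)

\begin{restatable}{corollary}{restateBound}\label{cor:bound}
Let $d\ge2$ be an integer, $S\in\mathcal S$, and $T\in L(\mathcal S)$.
Every $\{K_{1,d},S,T\}$-free graph $G$ satisfies
\[\tin(G)\le (d-1)\bigl(|V(S)|+|V(T)|\bigr)\,.\]
\end{restatable}

For comparison, let $S_p$ be the claw with each edge replaced by a path of length $p$, and let $T_p$ be its line graph.
For $\{K_{1,d},kS_p,kT_p\}$-free graphs, the bound in~\cite[Corollary 4.10]{DKKMMSW} is $6dk(p+1)+20d^4(p+1)$, whereas Corollary~\ref{cor:bound} gives $(d-1)k(6p+1)$.

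We do not claim linearity in $d$ as new, since it can be extracted from the separator theorems above.
The closest of these to Theorem~\ref{thm:dom} is that of Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski~\cite[Theorem 6.1]{CMPR}.
It covers larger classes and also has a linear bound, but it provides separators rather than a tree decomposition with dominated bags.
We compare with its statement only; its proof may have ideas in common with ours.

\subsection{Algorithmic implications}

Like the original proof, ours is constructive.
For fixed $S$ and $T$, it produces the tree decomposition in polynomial time: apart from a brute-force search for induced subgraphs of $S$ and $T$, it only computes neighborhoods and connected components.
The algorithm of~\cite{DMS} for \textsc{Maximum Weight Independent Set} can be run directly on this decomposition.

\subsection{Structure of the paper}

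Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:pans} constructs the tree decomposition for graphs excluding long cycles with long tails.
In Section~\ref{sec:main} we deduce Theorem~\ref{thm:dom} and Corollary~\ref{cor:bound}.
Section~\ref{sec:conc} discusses how far the bounds can be improved.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
A graph is \emph{$\mathcal F$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal F$.
For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$, and $N(X)=N[X]\setminus X$.
For a vertex $v$ and a path $P$, we abbreviate $N[\{v\}]$ to $N[v]$ and $N[V(P)]$ to $N[P]$.
A set $X$ is \emph{connected} if it is nonempty and $G[X]$ is connected.

A \emph{tree decomposition} of $G$ is a tree with a subset of $V(G)$, called a \emph{bag}, assigned to each node, such that each edge of $G$ has both endpoints in some bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
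The \emph{tree-independence number} $\tin(G)$ is the least $k$ for which $G$ has a tree decomposition in which no bag contains an independent set of size $k+1$.

To \emph{attach a tail} to a graph $H$ is to add a disjoint path, the \emph{tail}, and to join one of its endpoints either to a single vertex of $H$ or to the two endpoints of a single edge of $H$.
We say that the tail is attached \emph{at a vertex} or \emph{at an edge}, respectively.
The tail may be empty, in which case $H$ is unchanged and both phrases are deemed to apply.
Thus each component of a graph in $\mathcal S$ is a path with a tail attached at a vertex, and each component of a graph in $L(\mathcal S)$ is a path with a tail attached at an edge.

For integers $a\ge0$ and $b\ge1$, an \emph{$(a,b)$-pan} is a graph obtained from a cycle on at least $b+3$ vertices by attaching a tail on at least $a$ vertices.

\section{Tree decompositions of \texorpdfstring{$(a,b)$}{(a,b)}-pan-free graphs}\label{sec:pans}

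Throughout this section, $a\ge 0$ and $b\ge 1$ are integers.
An induced path $P=v_1\dots v_n$ in a graph $G$ \emph{guards} a connected set $C\subseteq V(G)$ if
\[
N[C]\cap V(P)=\{v_n\}\qquad\text{and}\qquad N(C)\subseteq N[P]\,.
\]
In particular, no vertex of $C$ is equal or adjacent to any of $v_1,\dots,v_{n-1}$.
Each bag of our decomposition will have the form $N[C]\cap N[P]$, where $P$ guards $C$.
We first show that such a set is dominated by the two ends of $P$.

\begin{lemma}\label{lem:ends}
Let $G$ be a graph with no induced $(a,b)$-pan, and let $P$ be an induced path guarding a connected set $C$.
Then $N[C]\cap N[P]$ is $(a+b)$-dominated.
\end{lemma}

\begin{proof}
Let $P=v_1\dots v_n$ and $W=\{v_t\in V(P) \mid t\le a\text{ or }t>n-b\}$.
Then $|W|\le a+b$ and $v_n\in W$.
Suppose that some $u\in N[C]\cap N[P]$ lies outside $N[W]$.
Since $v_n$ is the only vertex of $P$ in $N[C]$, we have $u\notin V(P)$.
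Let $v_i$ and $v_j$ be the first and the last neighbor of $u$ on $P$, so that $a<i\le j\le n-b$.

Let $Q$ be a shortest path from $v_n$ to $u$ in the connected graph $G[C\cup\{u,v_n\}]$; see Figure~\ref{fig:pan}.
It has an internal vertex because $u\notin N[v_n]$.
Its internal vertices lie in $C$, so none of them is equal or adjacent to any of $v_1,\dots,v_{n-1}$.
By the choice of $j$, the paths $uv_j\dots v_n$ and $Q$ therefore form an induced cycle $Z$ on at least $n-j+3\ge b+3$ vertices.

Let $h=\min\{i,j-1\}$, so that $h\ge a$, and let $R$ be the path $v_1\dots v_h$, which is disjoint from $Z$.
If $R$ is nonempty, then the only edges between $R$ and $Z$ are $v_hu$, present when $h=i$, and $v_hv_j$, present when $h=j-1$.
At least one of the two is present, and $uv_j$ is an edge of $Z$.
Hence, whether empty or not, $R$ is a tail attached to $Z$, and $V(Z)\cup V(R)$ induces an $(a,b)$-pan, a contradiction.
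\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,v/.style={circle,fill,inner sep=1.6pt}]
\draw[rounded corners] (8,0.7) rectangle (12,2.6);
\node at (11.5,2.2) {$C$};
\node[v,label=below:{$v_1$}] (a) at (0,0) {};
\node[v,label=below:{$v_i$}] (i) at (3.5,0) {};
\node[v,label=below:{$v_j$}] (j) at (6,0) {};
\node[v,label=below:{$v_n$}] (n) at (10.3,0) {};
\node[v,label=above:{$u$}] (u) at (4.75,1.8) {};
\node[v] (x) at (8.6,1.8) {};
\node[v] (y) at (10.3,1.2) {};
\draw[very thick] (a)--(i)--(u)--(j)--(n)--(y);
\draw[very thick] (y) to[out=90,in=0] (x);
\draw[very thick] (x)--(u);
\draw[dotted,thick] (i)--(j);
\node at (1.75,0.4) {$R$};
\node at (7,0.9) {$Z$};
\node at (9.9,2.15) {$Q$};
\end{tikzpicture}
\caption{The pan found in Lemma~\ref{lem:ends}, drawn for $j\ge i+2$.}\label{fig:pan}
\end{figure}

\begin{theorem}\label{thm:pans}
Every graph $G$ with no induced $(a,b)$-pan has a tree decomposition whose bags are $(a+b)$-dominated.
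\end{theorem}

\begin{proof}
We prove the following claim by induction on $|C|$.
\begin{quote}
\emph{If an induced path $P=v_1\dots v_n$ guards a connected set $C$, then $G[N[C]]$ has a tree decomposition in which every bag is $(a+b)$-dominated in $G$ and some bag contains $N(C)$.}
\end{quote}
This suffices: the vertex set of a component of $G$ is guarded by any one-vertex path in it, and the decompositions of the components can be joined into one tree arbitrarily.

Let $B=N[C]\cap N[P]$.
This set is $(a+b)$-dominated by Lemma~\ref{lem:ends}.
Since $P$ guards $C$, we have $N(C)\subseteq B$, and $N[C]\setminus B=C\setminus N[v_n]$ is a proper subset of $C$.

Let $D$ be the vertex set of any component of $G[C\setminus N[v_n]]$.
Then $N(D)\subseteq B\subseteq N[P]$ and $D\cap N[P]=\emptyset$.
As $C$ is connected and $D\ne C$, some vertex $w\in C\setminus D$ has a neighbor in $D$.
We have $w\in N[v_n]$, since otherwise $w$ would belong to $D$, and $w\neq v_n$, since $v_n$ has no neighbor in $D$.
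Because $w\in C$, the path $v_1\dots v_nw$ is induced, and by the above it guards $D$.
By induction, $G[N[D]]$ has a tree decomposition with $(a+b)$-dominated bags and a node $t_D$ whose bag contains $N(D)$.

Take these decompositions for all $D$ (there may be none), and add a new node with bag $B$ adjacent to all the nodes $t_D$.
Every vertex and every edge of $G[N[C]]$ lies within $B$ or within some $N[D]$.
A vertex of $D$ occurs only in the decomposition of $G[N[D]]$.
A vertex of $B$ that occurs in this decomposition belongs to $N(D)$, and hence to the bag of $t_D$.
So we have a tree decomposition of $G[N[C]]$, and its bag $B$ contains $N(C)$.
\end{proof}

The case $a=0$ concerns graphs without long induced cycles and is due to Seymour~\cite{Seymour}.
With $b=s-2$, it yields the bound $(d-1)(s-2)$ for $\{K_{1,d},P_s\}$-free graphs~\cite[Theorem 1.5]{DKKMMSW}, which is the first step of the original proof of Theorem~\ref{thm:main}.
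Allowing $a>0$ has cost only the last paragraph of the proof of Lemma~\ref{lem:ends}.

\section{Tree-independence number of \texorpdfstring{$\{K_{1,d},S,T\}$}{\{K(1,d),S,T\}}-free graphs}\label{sec:main}

It remains to pass from $S$ and $T$ to one component of each, and to find one of these components in a pan.

\restateDom*

\begin{proof}
Let $G$ be $\{S,T\}$-free.
Choose a maximal, possibly empty, collection of components of $S$ whose union has an induced copy in $G$, and let $X$ be the vertex set of such a copy.
Some component $S'$ of $S$ is not in the collection.
Then $|X|+|V(S')|\le|V(S)|$, and $G-N[X]$ is $S'$-free by maximality.
In the same way, choose a set $Y$ and a component $T'$ of $T$ such that $|Y|+|V(T')|\le |V(T)|$ and $G-N[Y]$ is $T'$-free.

View $S'$ as a path with a tail attached at a vertex, and $T'$ as a path with a tail attached at an edge.
Let $a$ be the total number of vertices in the two tails, and $b$ the total number in the two paths.
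An $(a,b)$-pan contains an induced $S'$ if its tail is attached at a vertex, and an induced $T'$ if its tail is attached at an edge: take a suitably placed subpath of the cycle and an initial part of the tail.
Hence $G-N[X\cup Y]$ has no induced $(a,b)$-pan, and by Theorem~\ref{thm:pans} it has a tree decomposition with $(a+b)$-dominated bags.
Adding $N[X\cup Y]$ to every bag gives a tree decomposition of $G$ in which each bag is dominated by at most $|X|+|Y|+a+b\le |V(S)|+|V(T)|$ vertices.
\end{proof}

\restateBound*

\begin{proof}
Since $G$ is $K_{1,d}$-free and $d\ge 2$, an independent set has at most $d-1$ vertices in any closed neighborhood $N[v]$.
Each bag given by Theorem~\ref{thm:dom} is covered by at most $|V(S)|+|V(T)|$ such neighborhoods.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conc}

As a function of $d$ and $|V(S)|+|V(T)|$, the bound in Corollary~\ref{cor:bound} has the right order of magnitude.
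This is already seen when $S$ and $T$ are the same path.

\begin{proposition}
For all integers $m\ge1$ and $n\ge2$, there is a $\{K_{1,2m+1},P_{2n+1}\}$-free graph $G$ with $\tin(G)\ge mn/16$.
\end{proposition}

\begin{proof}
Place $m$ vertices in each cell of an $n\times n$ array, and join two vertices if they lie in distinct cells of the same row or column.
An independent set of neighbors of a vertex meets at most two cells, so the resulting graph $G$ is $K_{1,2m+1}$-free.
Vertices in the same cell have the same neighbors, so an induced path on at least four vertices has at most one vertex in each cell, and hence at most two in each row.
Thus $G$ is $P_{2n+1}$-free.

We use the standard fact that every tree decomposition of $G$ has a bag $B$ such that each component of $G-B$ has at most $|V(G)|/2=mn^2/2$ vertices (see~\cite[Chapter 7]{Cygan}).
Call a cell \emph{full} if all its vertices are in $B$, and let $M$ be a maximal set of full cells in pairwise distinct rows and columns.
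If $|M|\ge n/4$, then $B$ contains an independent set of size at least $mn/4$.
Otherwise, the rows and columns avoiding $M$ form a square array of side greater than $3n/4>1$ with no full cell.
The vertices of this array outside $B$ form a connected set, so $|B|> 9mn^2/16-mn^2/2=mn^2/16$.
Giving the vertices in cell $(x,y)$ the color $x+y$ modulo $n$ defines a proper $n$-coloring of $G$.
Hence $B$ contains an independent set of size at least $mn/16$.
\end{proof}

We have not tried to optimize the constants.
For instance, every $(p,2p-1)$-pan contains an induced $S_p$ or $T_p$, so Theorem~\ref{thm:pans} shows that the answer to the following question is at most $3p-1$.

\begin{question}
Given $p\ge 1$, what is the least $k$ such that every $\{S_p,T_p\}$-free graph has a tree decomposition with $k$-dominated bags?
\end{question}

\end{document}
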